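# Stability limits of a controllable giant vortex in a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a Gaussian hill $Be^{-\alpha r^2}$ at the center of a rotating, harmonically trapped Bose-Einstein condensate (BEC) can stabilize a giant vortex. We prove this for the two-dimensional Gross-Pitaevskii equation and determine the limits of the method. For every angular momentum $l\ge2$ and every interaction strength $g>0$, the axially symmetric giant vortex is the unique ground state on an interval of rotation frequencies, and is nonlinearly stable, once $\alpha^{-1}\ln B\ge l+C\sqrt{(1+g)l}$. At fixed $g$ the leading term is optimal. For a fixed hill and large $l$, the vortex stops being a ground state, loses energetic stability and becomes linearly unstable at three different strengths. These are proportional to $l$, $l^{3/2}$ and $l^{5/2}$ times $B(1+\alpha)^{-l}$. We find the last two constants exactly and the first within 21%. For $\alpha=1/4$ and small $g$, this fixes the largest angular momentum of a giant-vortex ground state to within one unit.

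## 1. Introduction

A rotating BEC in a harmonic trap stores its angular momentum in vortices of unit circulation [1]. A multiply quantized vortex tends to split [2], and the giant vortices observed in [3] were only metastable. Perturbative and numerical studies show that steeper traps favor multiple quantization at weak interaction [4, 5, 6].

Another way to hold a giant vortex together is a repulsive laser beam along the axis [7, 8, 9, 10]. Kuopanportti and Möttönen [9] found numerically, and argued heuristically, that the beam height needed for linear stability grows exponentially with the winding number. Adhikari [11] studied the trap $r^2/2+Be^{-r^2/4}$ numerically. For $B=g=10$ he obtained clean giant vortices, with no other vortex in the cloud, whose angular momentum could be raised in steps to $l=11$ by increasing the rotation frequency $\Omega$. Stronger interaction destroyed these states, and a higher hill restored them. Stability was tested by propagating one state for a finite time.

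Rigorous work on giant vortices has mostly concerned other regimes. It shows that the bulk of an annular condensate is free of vortices at strong coupling or very fast rotation [12, 13, 14], recently also for attractive interaction [15]. Exact axial symmetry was proved for the vortex-free state of a disk-shaped condensate [16]. At fixed $\Omega\neq0$, strong repulsion breaks this symmetry [17]. To our knowledge, it has not been determined which giant vortices a Gaussian hill can hold, or up to what interaction strength.

In this letter we address that question for arbitrarily large $l$. For a fixed hill we find three critical interaction strengths and the largest accessible angular momentum. For arbitrary $g$ and $l$ we give a hill height that makes the clean giant vortex the exact ground state, and we show that its exponential rate in $l$ cannot be improved.

Section 2 contains the model and two stability criteria. The results are stated and proved in section 3 and discussed in section 4.

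## 2. Mean-field model for a rotating BEC in a Mexican hat trap

In oscillator units the energy in the rotating frame is

$$
\mathcal E_\Omega[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4-\Omega\,\bar\psi L_z\psi\Big],\qquad \|\psi\|=1, \tag{1}
$$

where

$$
V=\frac s2+W,\qquad W=Be^{-\alpha s},\qquad s=r^2,\qquad L_z=-i\partial_\theta ,\qquad |\Omega|<1 .
$$

Integrals without limits are over the plane, and $\|\cdot\|$ is the $L^2$ norm. We write $\tau=1-\Omega$. The trap of [11] has $\alpha=1/4$.

The *giant vortex* $\psi_l=f(r)e^{il\theta}$, $l\ge2$, is the minimizer of (1) among states with $L_z\psi=l\psi$. By convexity in $f^2$ it is unique up to a phase. We take $f>0$ for $r>0$, so the only zero is at the origin. The profile does not depend on $\Omega$ and solves

$$
(H_l+gf^2)f=\mu f,\qquad H_m=-\tfrac12\big(\partial_r^2+r^{-1}\partial_r\big)+\frac{m^2}{2s}+V. \tag{2}
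$$

With $E_l=\mathcal E_0[\psi_l]$ we have $\mu=E_l+\frac g2\int f^4$. By standard regularity and comparison arguments, $f/r^l$ is smooth and positive at $r=0$, and $f$ decays faster than $e^{-as/2}$ for every $a<1$.

On perturbations $e^{il\theta}(ue^{ik\theta}+\bar ve^{-ik\theta})$, $k\geq1$, the second variation of $\mathcal E_\Omega-(\mu-\Omega l)\|\psi\|^2$ is given by

$$
\mathcal M_k=\begin{pmatrix}H_{l+k}+2gf^2-\mu-\Omega k&gf^2\\ gf^2&H_{l-k}+2gf^2-\mu+\Omega k\end{pmatrix}. \tag{3}
$$

In the sector $k=0$ it is given by $H_l+3gf^2-\mu>0$ and $H_l+gf^2-\mu\ge0$, with only the phase mode in the kernel. We use three notions of stability.

* $\psi_l$ is *the unique ground state* if it is the only minimizer of (1), up to a phase, for all $\Omega$ in some open subinterval of $(0,1)$.
* $\psi_l$ is *energetically stable* if all $\mathcal M_k>0$ for some $|\Omega|<1$. It is *energetically unstable* if for every $|\Omega|<1$ some $\mathcal M_k$ has a negative direction.
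* $\psi_l$ is *linearly stable* if the Bogoliubov frequencies, that is, the eigenvalues of $\sigma_3\mathcal M_k$ with $\sigma_3=\mathrm{diag}(1,-1)$, are all real. Otherwise it is *linearly unstable*.

For $|\Omega|<1$ the second variation has compact resolvent. Energetic stability therefore makes it coercive modulo the phase, in the norm $\|\nabla\psi\|+\|r\psi\|$. Energy, mass and angular momentum are conserved, so Lyapunov's argument gives *nonlinear stability*: solutions that start near $\psi_l$ stay near its phase orbit for all time.

Changing $\Omega$ shifts $\sigma_3\mathcal M_k$ by a real constant. Hence sector $k$ has real frequencies whenever $\mathcal M_k>0$ for some real $\Omega$, which may depend on $k$ (compare [18]).

For $j=1,2$ and $k\in\mathbb Z$, define

$$
a_k^{(j)}=\text{lowest eigenvalue of }\ H_{l+k}+jgf^2-\mu-k .
$$

**Lemma 1.** (i) Suppose that, for some $\tau\in(0,1)$,

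$$
a_k^{(1)}+\tau k>0\qquad\text{for all }k\neq0. \tag{4}
$$

Then $\psi_l$ is the unique ground state and is energetically stable.

(ii) If $a_k^{(2)}<0$ for some $k<0$, then $\psi_l$ is energetically unstable.

*Proof.* Write a normalized state as $\psi=\sum_k\xi_k(r)e^{i(l+k)\theta}$. Completing the square in the quartic term gives

$$
\mathcal E_\Omega[\psi]-\mathcal E_\Omega[\psi_l]=\sum_k\langle \xi_k,(H_{l+k}+gf^2-\mu-\Omega k)\xi_k\rangle+\frac g2\int(|\psi|^2-f^2)^2 .
$$

Under (4) this is positive unless $\psi$ is a multiple of $\psi_l$. Condition (4) is open in $\tau$, because $H_m\ge|m|+1$. Moreover, $\mathcal M_k$ is the direct sum of the operators above for $\pm k$, plus $gf^2\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)\ge0$. This proves (i).

In (ii), the lower diagonal entry of $\mathcal M_{|k|}$ has lowest eigenvalue $a_k^{(2)}+\tau k<0$ for every $\tau>0$. ∎

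The next lemma reduces (4) to a pointwise bound on the density. Its last step uses the energy splitting of [19] and the potential and cost functions of [16, 20, 14]. The first step, which shows that the cost function is nonnegative, is specific to the present trap.

**Lemma 2.** Let $g\ge0$, $\Omega=l\int f^2/s$ and $\kappa=(1-\Omega^2)/2$. Suppose that $\Omega<1$ and

$$
gf^2\Big(\frac{\sqrt l}{s}+\frac{l}{\alpha s^2}\Big)<\kappa\qquad\text{wherever }W<\mu. \tag{5}
$$

Then (4) holds with $\tau=1-\Omega$.

*Proof.* Put $G=s^le^{-\Omega s}$, $\nu=G_s/G=l/s-\Omega$ and $y=f/\sqrt G$. Then $y>0$, $y\to0$ at infinity, and (2) becomes

$$
(rGy')'=2rG\,Ty,\qquad T=\kappa s+W+gGy^2-\mu+\Omega(l+1). \tag{6}
$$

We claim that $y$ is first nondecreasing and then nonincreasing. If not, there are local maxima $0\le r_a<r_b$ such that the minimum of $y$ on $[r_a,r_b]$ is attained at an interior point $r_c$. By (6), $T(r_a)\le0$, $T(r_b)\le0$ and $T(r_c)\ge0$. In particular, $W<\mu$ for $r\ge r_a$. Let

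$$
t=y(r_c)^2,\qquad Y=\kappa s+W+gtG-\mu+\Omega(l+1).
$$

On $[r_a,r_b]$ we have $tG\le f^2$ and $Y\le T$, with equality at $r_c$. So $Y$ has a maximum inside this interval. At that point $Y_s=0$ and

$$
0\ge Y_{ss}=\alpha^2W+gtG(\nu^2-l/s^2),
$$

which forces $|\nu|<\sqrt l/s$. Therefore

$$
0\ge Y_{ss}+\alpha Y_s=\alpha\kappa+gtG\Big(\nu^2+\alpha\nu-\frac l{s^2}\Big)\ge\alpha\kappa-gf^2\Big(\frac{\alpha\sqrt l}s+\frac l{s^2}\Big).
$$

This contradicts (5) and proves the claim.

Now let $F(r)=\int_0^r\nu f^2\,r\,dr$ and $Q=f^2/2-F$. The choice of $\Omega$ gives $F(\infty)=0$. Since $\nu$ decreases, $F\ge0$. Also $Q'=f^2y'/y$ and $Q(0)=Q(\infty)=0$. By the claim, $Q\ge0$ and $Q\not\equiv0$.

For $u=fv$ with real $v\in C_c^\infty(0,\infty)$, equation (2) and an integration by parts give

$$
\begin{aligned}
\langle u,(H_{l+k}+gf^2-\mu-\Omega k)u\rangle&=2\pi\int_0^\infty\Big[\frac{f^2}2\Big(v'^2+\frac{k^2v^2}{r^2}\Big)-2F\,v'\,\frac{kv}r\Big]r\,dr\\
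&\ge k^2\int\frac{Q\,u^2}{sf^2}.
\end{aligned}
$$

These $u$ form a core for the quadratic form. By Fatou's lemma the inequality extends to the positive lowest eigenfunction, for which the right side is strictly positive. ∎

We also need the oscillator states

$$
\phi_m=\frac{r^me^{-s/2}}{\sqrt{\pi m!}},\qquad m\ge0 .
$$

The operator $H_{\pm m}-W$ has ground state $\phi_m$, lowest eigenvalue $m+1$ and spectral gap $2$.

Below, $C$ and $c$ are positive constants that may change from line to line. Using $f^2\le\int_0^\infty|ff'|\,dr$, and evaluating (2) at the maximum of $f$, we get

$$
\|f\|_\infty^2\le\frac{\|f/r\|\,\|f'\|}{2\pi},\qquad g\|f\|_\infty^2\le\mu-\min\Big(\frac{l^2}{2s}+V\Big). \tag{7}
$$

Suppose $E_l\le l+2$. Then $\|f'\|^2+\int f^2(s-l)^2/s\le4$ and $\|f/r\|^2\le C/l$, so $\|f\|^2_\infty\le C/\sqrt l$. In the same way, $\|\phi_m\|_\infty^2\le C/\sqrt m$ for $m\geq1$. Moreover, half the mass of $f$ lies in the annulus $(s-l)^2\le8s$, of area at most $C\sqrt l$, so $\int f^4\ge c/\sqrt l$. Including the case $E_l>l+2$, we obtain for all $B$ and $g$

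$$
\mu-l-1\ge c\min(1,g/\sqrt l). \tag{8}
$$

## 3. Analytical Results

Define

$$
q=\frac1{1+\alpha},\qquad h=Bq^{l+1},\qquad c_k=\frac{q^k+q^{-k}}2-1,\qquad \lambda=\min_{k=2,3,\dots}\frac{c_k}{k^2(k^2-3)},
$$

$$
\frac1{L_j}=\max_{x>0}\frac{1-je^{-x^2}}x,\qquad L_1\approx1.567,\quad L_2\approx1.892 .
$$

The critical interaction strengths are

$$
\begin{gathered}
g_1^-=4\pi^{3/2}L_1\alpha\,h\,l,\qquad g_1^+=4\pi^{3/2}L_2\alpha\,h\,l,\\
g_2=16\pi^{3/2}L_2^2c_1\,h\,l^{3/2},\qquad g_3=32\pi^{3/2}\lambda\,h\,l^{5/2}.
\end{gathered}
\tag{9}
$$

**Theorem 1 (fixed hill).** Fix $\alpha,B>0$. For each $l\ge2$, $\psi_l$ is the unique ground state for all sufficiently small $g>0$. For each $\delta\in(0,1)$ there is $l_0$ such that the following hold for $l\ge l_0$ and $g>0$.

(a) $\psi_l$ is the unique ground state if $g\le(1-\delta)g_1^-$. It does not minimize (1) for any $|\Omega|<1$ if $g\ge(1+\delta)g_1^+$.

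(b) $\psi_l$ is energetically stable, and hence nonlinearly stable, if $g\le(1-\delta)g_2$. It is energetically unstable if $g\ge(1+\delta)g_2$.

(c) $\psi_l$ is linearly stable if $g\le(1-\delta)g_3$. It is linearly unstable if $(1+\delta)g_3\le g\le l^{-2}$.

**Theorem 2 (arbitrary interaction).** Fix $\alpha>0$ and put $S=\alpha^{-1}\ln B$.

(a) There is $C_0$, depending only on $\alpha$, with the following property. For all $l\ge2$ and $g>0$, $\psi_l$ is the unique ground state and is nonlinearly stable whenever

$$
S\ge l+C_0\sqrt{(1+g)l}.
$$

(b) For each $g>0$ and all sufficiently large $l$, $\psi_l$ is energetically unstable whenever $S\le l-10\sqrt{l\ln l}$.

At fixed $g$, the hill height needed to make $\psi_l$ a ground state, or even a local minimizer, is therefore $\exp[\alpha l+O(\sqrt{l\ln l})]$.

In sections 3.1–3.5, constants may depend on $\alpha$, $B$ and $\delta$. The symbol $o(1)$ refers to $l\to\infty$, uniformly in the stated ranges of $g$ and $k$. We may assume $\delta<1-q$.

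### 3.1. Very weak and strong interaction

First take $g=0$, with $l\ge2$ fixed. Use (6) with $\Omega$ replaced by $1$. Then $T$ is strictly decreasing and $rGy'$ vanishes at $0$ and $\infty$, so $y'>0$. Thus $f/\phi_l$ is increasing, and

$$
l\int f^2/s<l\int\phi_l^2/s=1 .
$$

Lemma 2 gives (4), whose left side is then bounded away from zero. Turning on $g$ can only raise the eigenvalues of $H_m+gf^2$, while $\mu$ tends to its value at $g=0$ as $g\to0$. So (4) persists for small $g$, which proves the first assertion of Theorem 1. This is the weak-coupling mechanism described in [4].

Next let $g\ge l^{-2}$, with $l$ large. Put $\Lambda=\mu/(l+1)$, $m=\lfloor l/8\rfloor$ and $s_0=3l^2/(8\mu)$. For $s\le s_0$, equation (2) gives $\nabla^2f\ge l^2f/(4s)$. Comparison with $r^{l/2}$, together with $gf^2\le\mu$, yields

$$
gf^2\le\mu\,(s/s_0)^m\quad\text{everywhere}.
$$

The trial function $\chi=\sqrt\Lambda\,\phi_m(\sqrt\Lambda\,r)$ has oscillator energy at most $(m+1)\Lambda$, and $\int s^m\chi^2\le(2m/\Lambda)^m$. Since $2m/(\Lambda s_0)\le3/4$,

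$$
a^{(2)}_{m-l}\le-(l-m)(\Lambda-1)+B(1+\alpha/\Lambda)^{-m-1}+2(l+1)\Lambda(3/4)^m .
$$

If $\Lambda\le2$, the last two terms are exponentially small, while $\Lambda-1\ge cl^{-7/2}$ by (8). If $\Lambda\ge2$, the first term is at most $-7l\Lambda/16$ and again dominates. By Lemma 1(ii), $\psi_l$ is energetically unstable.

It remains to prove Theorem 1 for $g\le l^{-2}$.

### 3.2. Excitation spectrum at large angular momentum

Let $g\le l^{-2}$ and put

$$
\gamma=g\int\phi_l^4=\frac{g\,(2l)!}{2\pi\,4^l\,(l!)^2}=\frac{(1+o(1))\,g}{2\pi^{3/2}\sqrt l}.
$$

Up to factors $1+o(1)$, the four values in (9) correspond to

$$
\gamma/h=2L_1\alpha\sqrt l,\qquad 2L_2\alpha\sqrt l,\qquad 8L_2^2c_1l,\qquad 16\lambda l^2 .
$$

Since $\delta$ is arbitrary, we may work with these. The reduction to the states $\phi_m$ is familiar from weak-coupling calculations [5, 6, 18]. Here we need error bounds that are uniform in $l$ and $k$.

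Let $U\ge0$ be bounded and radial, with $\bar U=\int U\phi_m^2\le1$. Temple's inequality [21] places the lowest eigenvalue of $H_{\pm m}-W+U$ in

$$
\big[\,m+1+\bar U-\|U\phi_m\|^2,\ \ m+1+\bar U\,\big]. \tag{10}
$$

The next eigenvalue is at least $m+3$. By the spectral theorem, the positive normalized ground state lies within $2\|U\phi_m\|$ of $\phi_m$.

We apply this to $U=W+jgf^2$. Since $E_l\le l+1+h+\gamma/2\le l+2$, we have $g\|f\|_\infty^2\le C\gamma$. Also

$$
\int W\phi_m^2=Bq^{m+1},\qquad \|W\phi_m\|^2=B^2(1+2\alpha)^{-m-1}.
$$

Set $\epsilon=\gamma+e^{-cl}=O(l^{-5/2})$, with $c$ small. Then $\|f-\phi_l\|\le C\epsilon$. For $m,n\ge l/2$ it follows that $g\int|f^2-\phi_l^2|\phi_m\phi_n\le C\gamma\epsilon$. Hence (10) gives

$$
\mu=l+1+h+\gamma+O(\epsilon h+\epsilon\gamma),\qquad E_l=l+1+h+\gamma/2+O(\epsilon h+\epsilon\gamma), \tag{11}
$$

and, for all $k\ge-l/2$,

$$
a_k^{(j)}=h(q^k-1)+\gamma(ju_k-1)+O\big(\epsilon(hq^k+h+\gamma)\big). \tag{12}
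$$

Here $u_k=\int\phi_l^2\phi_{l+k}^2\big/\int\phi_l^4$. We also set $v_k=\int\phi_l^2\phi_{l+k}\phi_{l-k}\big/\int\phi_l^4$. For positive $k$,

$$
u_k=\prod_{i=1}^k\frac{2l+i}{2l+2i},\qquad u_{-k}=\prod_{i=0}^{k-1}\frac{2l-2i}{2l-i},\qquad v_k=\frac{l!}{\sqrt{(l+k)!\,(l-k)!}} .
$$

Let $K=\lceil\ln^2l\rceil$. We distinguish three ranges of $k$.

*Positive $k$.* We have $0\le1-u_k\le\min(1,Ck^2/l)$. Also $u_k-e^{-x^2}\to0$ uniformly for bounded $x=k/(2\sqrt l)$. Therefore

$$
\max_{k\ge1}\frac{1-ju_k}k=\frac{1+o(1)}{2L_j\sqrt l},
$$

and (12) gives

$$
a_k^{(j)}\ge-2h-(1+o(1))\frac{\gamma k}{2L_j\sqrt l},\qquad k\ge1. \tag{13}
$$

If $\mathcal M_k\ge0$, then $a_k^{(2)}+\tau k\ge0$. Take the maximizing $k$ for $j=2$, and note that the terms of (12) containing $h$ have a negative sum. This shows that

$$
\mathcal M_k\ge0\ \text{ for all }k\quad\Longrightarrow\quad\tau\ge(1-o(1))\frac{\gamma}{2L_2\sqrt l}. \tag{14}
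$$

*Large negative $k$.* We claim that

$$
a_k^{(j)}\ge l^{10}h|k|\qquad\text{for }k<-K,\quad\gamma\le l^3h. \tag{15}
$$

For $k\ge-l/2$ this follows from (12), since $q^{-K}$ exceeds every power of $l$. For $m=l+k<l/2$, use (10) with $U=\min(1,\frac1{2B})W$. It gives

$$
a_k^{(j)}\ge|m|-m+cq^{|m|}-Cl^3h .
$$

The right side is at least $cq^{l/2}$ for $m\ge0$, and at least $|k|/(l+1)$ for $m<0$. This proves (15).

*The range $1\le k\le K$.* Up to errors $O(k^4/l^3)$,

$$
\ln u_k=-\frac{k(k+1)}{4l}+\frac3{8l^2}\sum_{i=1}^ki^2,\qquad \ln u_{-k}=-\frac{k(k-1)}{4l}-\frac3{8l^2}\sum_{i=1}^{k-1}i^2,
$$

$$
\ln v_k=-\frac{k^2}{2l}+\frac{k^2}{4l^2}.
$$

Consequently $2u_k-1-v_k=O(k/l)$, and

$$
u_k+u_{-k}-1-v_k=-\frac{k^2(k^2-3)}{16\,l^2}+O(k^6/l^3).
$$

Let $\chi_\pm$ be the positive normalized ground states of $H_{l\pm k}+2gf^2$. The compression of $\mathcal M_k$ to the span of $(\chi_+,0)$ and $(0,\chi_-)$ is

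$$
N_k=\begin{pmatrix}b_k+t_k&b_k\\b_k&b_k+2d_k-t_k\end{pmatrix},\qquad \det N_k=2d_k(b_k+t_k)-t_k^2, \tag{16}
$$

where

$$
b_k=g\int f^2\chi_+\chi_-,\qquad t_k=a_k^{(2)}+\tau k-b_k,\qquad d_k=\tfrac12\big(a_k^{(2)}+a_{-k}^{(2)}\big)-b_k .
$$

Since $\|\chi_\pm-\phi_{l\pm k}\|\le C\epsilon$, we have $b_k=\gamma v_k+O(\gamma\epsilon)$. With (12) this gives

$$
\begin{gathered}
b_k=(1+o(1))\gamma,\qquad t_k=\tau k+O(h+\gamma k/l),\\
d_k=(1+o(1))hc_k-\gamma\,\frac{k^2(k^2-3)+o(1)}{16\,l^2}.
\end{gathered}
\tag{17}
$$

If $|\tau|k\le1/4$, the diagonal entries of (3) are at least $1$ on the complements of $\chi_\pm$. The off-diagonal entries have norm at most $C\gamma$. Taking the Schur complement, we find

$$
N_k-C\gamma^2>0\quad\Longrightarrow\quad\mathcal M_k>0. \tag{18}
$$

For $\gamma\le l^3h$ we have $\gamma^2=o(h)$. In that range $N_k-C\gamma^2$ also has the form (16) with the asymptotics (17).

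### 3.3. Ground state: proof of Theorem 1(a)

Let $\gamma\le(1-\delta)2L_1\alpha\sqrt l\,h$, and choose $\tau=(1-\delta/2)\alpha h$. We check that $D_k=a_k^{(1)}+\tau k>0$ for all $k\neq0$. Note that $\gamma(1-u_k)=o(h)$ for $|k|\le K$.

* For $1\le k\le K$, (12) and $1-q^k\le\alpha qk$ give $D_k\ge(1-\delta/2-q)\alpha hk-o(h)>0$.
* For $k>K$, (13) gives $D_k\ge(\delta\alpha/2-o(1))hk>0$.
* For $-K\le k\le-1$, (12) and $q^k-1\ge\alpha|k|$ give $D_k\ge(\delta/2-o(1))h(q^k-1)>0$.
* For $k<-K$, positivity follows from (15).

By Lemma 1, $\psi_l$ is the unique ground state and is energetically stable.

Conversely, suppose that $\psi_l$ minimizes $\mathcal E_\Omega$. The state $\phi_{l-1}e^{i(l-1)\theta}$ has $\mathcal E_0=l+h/q+\gamma/2+O(\gamma/l)$. Comparison with (11) gives

$$
\tau\le(\alpha+o(1))h+O(\gamma/l).
$$

A minimizer also has all $\mathcal M_k\ge0$, so (14) applies. Together these bounds give $\gamma\le(1+o(1))2L_2\alpha\sqrt l\,h$. ∎

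### 3.4. Energetic stability: proof of Theorem 1(b)

Let $\gamma\le(1-\delta)8L_2^2c_1lh$. By section 3.3 we may assume $\gamma\ge L_1\alpha\sqrt l\,h$. Choose $\tau>0$ with

$$
\tau^2=(2-\delta)c_1h\gamma .
$$

Then $h=o(\tau)$ and $\tau\le C\sqrt l\,h$. Also $\gamma/(2L_2\sqrt l)\le\vartheta\tau$, where $\vartheta^2=(1-\delta)/(1-\delta/2)<1$.

For $k>K$, (13) and (15) bound the diagonal entries of $\mathcal M_k$ below by $h$ and $l^9h$. Their product exceeds $g^2\|f\|_\infty^4\le Cl^2h^2$, so $\mathcal M_k>0$.

For $k\le K$, (17) gives $t_k=(1+o(1))\tau k$ and $d_k=(1+o(1))hc_k$. Since $c_k=\cosh(k\ln q)-1\ge k^2c_1$,

$$
\det(N_k-C\gamma^2)\ge(2-o(1))c_kh\gamma-(2-\delta+o(1))k^2c_1h\gamma>0 .
$$

The upper diagonal entry is positive, so (18) gives $\mathcal M_k>0$. This proves stability.

Conversely, let $\gamma\ge(1+\delta)8L_2^2c_1lh$, and suppose that all $\mathcal M_k\ge0$ for some $\tau$. By (14), $h+\gamma/l=o(\tau)$. Hence $t_1=(1+o(1))\tau$ and $d_1=o(\tau)$. Now (14) and $\det N_1\ge0$ give

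$$
(1-o(1))\frac{\gamma^2}{4L_2^2\,l}\le\tau^2\le(2+o(1))c_1h\gamma+O(\gamma^2/l^2).
$$

So $\gamma\le(1+o(1))8L_2^2c_1lh$, a contradiction. ∎

### 3.5. Linear stability: proof of Theorem 1(c)

In each sector $k$, choose $\tau$ so that the two diagonal entries of $\mathcal M_k$ have the same lowest eigenvalue, $p_k=(a_k^{(2)}+a_{-k}^{(2)})/2$.

Suppose first that $\gamma\le Cl^2h$. For $k>K$, (13) and (15) give $p_k>g\|f\|_\infty^2$, so $\mathcal M_k>0$. For $k\le K$ we have $t_k=d_k$ and $|\tau|k=o(1)$, and $N_k$ has eigenvalues $d_k$ and $d_k+2b_k$. By (17) and (18), $\mathcal M_k>0$ provided that

$$
\gamma\,k^2(k^2-3)\le(1-\delta)\,16\,l^2hc_k . \tag{19}
$$

If $\gamma\le(1-\delta)16\lambda l^2h$, this holds for every $k$. All frequencies are then real.

Now let $\gamma\ge(1+\delta)16\lambda l^2h$, and fix a $k$ that attains the minimum $\lambda$. By (17), $-C\gamma/l^2\le d_k\le-c\gamma/l^2$. Thus $\sigma_3N_k$ has trace zero and determinant

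$$
-d_k(2b_k+d_k)\ge c\gamma^2/l^2 .
$$

Write

$$
\sigma_3\mathcal M_k=\mathcal D+Z,\qquad Z=\sigma_3\begin{pmatrix}p_k&gf^2\\gf^2&p_k\end{pmatrix},\qquad \|Z\|\le C\gamma .
$$

The diagonal operator $\mathcal D$ is self-adjoint. Its kernel is spanned by $(\chi_+,0)$ and $(0,\chi_-)$, and it has no other spectrum in $(-1,1)$. By perturbation theory for an isolated eigenvalue [22], the two eigenvalues of $\mathcal D+Z$ near zero are those of a matrix $\sigma_3N_k+O(\gamma^2)$.

That matrix has trace $O(\gamma^2)$ and determinant $\det(\sigma_3N_k)+O(\gamma^3)$. Since $\gamma=O(l^{-5/2})$, its eigenvalues have imaginary parts of opposite signs and of size at least $c\gamma/l$. ∎

### 3.6. A higher hill: proof of Theorem 2

*(a)* Here $C$ depends only on $\alpha$. Put $\Delta=S-l$. Taking $C_0$ large makes $S$ large and ensures $\Delta\ge\sqrt S$ and $\sqrt g\le S$. We verify the hypotheses of Lemma 2.

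Let $P(s)=l^2/(2s)+s/2$. Then $P'\le1/2$, $P$ increases for $s\ge S$, and $P(S)\le S$. Since $W=e^{\alpha(S-s)}$,

$$
\min(P+W)\ge P(S)-C .
$$

Put $M=S^{1/3}+\sqrt g$. As a trial profile take a fixed bump function of $(s-S)/M$, supported in $S\le s\le S+M$ and normalized. It gives

$$
E_l\le P(S)+C(S/M^2+M+g/M)\le P(S)+CM .
$$

Hence

$$
\|f'\|^2+g\int f^4\le CM,\qquad \int Wf^2\le\mu\le P(S)+CM\le CS. \tag{20}
$$

Let $s_1=S-\Delta/4\ge3S/4$. For $s\le s_1$ we have $W\ge e^{\alpha\sqrt S/4}>\mu$. Equation (6) with $\Omega=0$ shows that $f/r^l$, and hence $f^2/s$, increases there. Therefore

$$
\int_{s<s_1}\frac{f^2}s\le\frac4{s_1}\int_{s<s_1}f^2\le Ce^{-\alpha\sqrt S/4}\le S^{-2},
$$

$$
\int\frac{f^2}s\le\frac1{s_1}+\frac1{S^2}\le\frac1{l+\Delta/2}.
$$

So the frequency $\Omega$ of Lemma 2 is less than $1$, and $\kappa\ge\Delta/(4S)$.

By (7) and (20),

$$
g\|f\|_\infty^2\le C\min\big(M,\ g\sqrt{M/S}\big)\le C\sqrt g .
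$$

In the last step we use the first entry when $\sqrt g\ge S^{1/3}$ and the second otherwise.

Wherever $W<\mu$ we have $s>s_1$, so the left side of (5) is at most $C\sqrt{gl}/S$. This is smaller than $\Delta/(4S)$ for large $C_0$. Lemmas 2 and 1 complete the proof.

*(b)* Constants may now depend on $g$. Put $R=\sqrt{l\ln l}$, $k=\lceil4R\rceil$ and $m=l-k$. Let $\zeta(s)$ be $0$ for $s\le l-9R$, $1$ for $s\ge l-8R$, and linear in between. Then $|\nabla\zeta|\le C$, and $W\le e^{-\alpha R}$ on the support of $\zeta$.

Under the density $\phi_n^2$, the variable $s$ has a gamma distribution. The mass in $s\le n+1-t$ is therefore at most $e^{-t^2/(2n+2)}$. For $n=m$ and $n=l$, the mass in $s\le l-8R$ is $O(l^{-7})$.

The oscillator energy of $\zeta\phi_n$ equals $(n+1)\|\zeta\phi_n\|^2+\frac12\int|\nabla\zeta|^2\phi_n^2$. So $\chi_n=\zeta\phi_n/\|\zeta\phi_n\|$ satisfies

$$
\langle\chi_n,H_n\chi_n\rangle\le n+1+O(l^{-7}),\qquad \chi_n\le2\phi_n .
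$$

Using $\chi_l$ as a trial profile gives $E_l\le l+1+O(l^{-1/2})$. The oscillator gap then gives $\|f-\phi_l\|^2=O(l^{-1/2})$. Since $u_{-k}\le e^{-k(k-1)/(4l)}=O(l^{-3})$,

$$
\int f^2\chi_m^2\le8\int\phi_l^2\phi_m^2+8\|\phi_m\|_\infty^2\|f-\phi_l\|^2=O(1/l).
$$

Testing with $\chi_m$ gives $a_{-k}^{(2)}\le l+1-\mu+O(1/l)$. By (8) this is negative for large $l$, and Lemma 1(ii) applies. ∎

### 3.7. The trap with $\alpha=1/4$

Here $q=4/5$. The function $c_k/[k^2(k^2-3)]$ is strictly log-convex for real $k\ge2$, because $(\ln c_k)''\ge-2/k^2$. At $k=16,17,18$ its values are $2.590$, $2.567$ and $2.573$ times $10^{-4}$. So $\lambda$ is attained only at $k=17$. By section 3.5, and in particular (19), at large $l$ the first linear instability has 17-fold symmetry, whatever the value of $B$.

Evaluating (9) gives:

| Property lost | Critical $g$ as $l\to\infty$, in units of $B(4/5)^l$ |
|---|---|
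| ground state | between $6.98\,l$ and $8.43\,l$ |
| energetic stability | $6.38\,l^{3/2}$ |
| linear stability | $0.0366\,l^{5/2}$ |

**Corollary.** Let $\alpha=1/4$, fix $B>0$, and let $g>0$ be sufficiently small. Let $n$ be the largest integer with $6.9\,Bn(4/5)^n\ge g$, so that

$$
n=\frac{\ln(B/g)+\ln\ln(B/g)}{\ln(5/4)}+O(1).
$$

As $\Omega$ increases, each of $\psi_2,\dots,\psi_n$ is in turn the unique ground state on some interval. No $\psi_l$ with $l\ge n+2$ is a ground state for any $|\Omega|<1$.

*Proof.* Take $\delta=0.01$ in Theorem 1. Its first assertion covers $l<l_0$. Part (a) covers $l_0\le l\le n$, because $lq^l$ decreases for large $l$. For $l\ge n+2$ and large $n$,

$$
1.01\,g_1^+\le1.01\times8.43\,B(n+2)q^{n+2}<6.9\,B(n+1)q^{n+1}<g .
$$

Finally, if $\psi_l$ and $\psi_{l'}$ are ground states at $\Omega$ and $\Omega'$, adding the two minimality inequalities gives $(l-l')(\Omega-\Omega')\ge0$. ∎

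## 4. Summary and Discussion

We have proved that a Gaussian hill can make a clean giant vortex of any angular momentum the unique, nonlinearly stable ground state, at any repulsive interaction strength. This extends the numerical finding of [11] to all $l$ and $g$. At fixed $g$ the required height is $\exp[\alpha l+O(\sqrt{l\ln l})]$. Exponential growth was anticipated in [9] for linear stability; Theorem 2 gives the exact rate for ground states and for energetic stability.

With a fixed hill, rotation alone gives access only to angular momenta of order $\ln(1/g)$. The three thresholds also separate two further regimes. For $g_1^+\ll g\ll g_2$ the vortex is nonlinearly stable although it is never the ground state. For $g_2\ll g\ll g_3$ it is linearly stable although it is a saddle point at every $|\Omega|<1$.

Some questions remain open. We have not determined the ground-state constant between $L_1$ and $L_2$, nor excluded windows of linear stability for $g>l^{-2}$. The constants $l_0$ and $C_0$ have not been made explicit. The theorems therefore do not certify the individual parameter values simulated in [11], and (9) should not be used quantitatively at small $l$.
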